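\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathcal P}
\newcommand{\cc}{\mathcal C}
\newcommand{\wt}{\widetilde}
\newcommand{\suchthat}{\ : \ }
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Tailoring a pair of pants by M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zharkov's theorem that the complex and the phase tropical pairs-of-pants are ambient isotopic, by an isotopy which respects the natural stratification of $\Delta\times\T^n$. The two spaces turn out to be sections of one disc bundle, and an explicit isotopy slides one to the other along the fibers.
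\end{abstract}

\maketitle

\section{Introduction}
The complex pair-of-pants $P^\circ$ is the hypersurface $z_0+\dots+z_n=0$ in the torus $(\C^*)^{n+1}/\C^*$. Its polyhedral counterpart, the phase tropical pair-of-pants $\pp^\circ$, is obtained by placing a coamoeba over each face of the tropical hyperplane. Let $P$ and $\pp$ be their closures in $\Delta\times\T^n$, the product of a simplex and a compact torus. Kerr and Zharkov \cite{KZ} proved that $P$ and $\pp$ are homeomorphic, see also \cite{KN}, and for $n=2$ Caputo \cite{Ca} deformed $P^\circ$ to $\pp^\circ$ through embeddings. Zharkov \cite{Zh} then showed that $P$ and $\pp$ are ambient isotopic for all $n$, compatibly with the stratification of $\Delta\times\T^n$. We give a new proof of this result, Theorem \ref{thm:main} below.

The proof in \cite{Zh} goes cell by cell. It rests on the regular CW structures of \cite{KZ}, on the unknottedness of the cells of $P$ established by Ruddat and Zharkov \cite{RZ}, and on the unknotting criterion for ball pairs of codimension 2, with a separate argument in dimension 4. We use none of these. We let M\"obius transformations of the circle move the arguments of the $z_j$ and rescale their absolute values. This turns a neighborhood of $P$ into a disc bundle over $P$, each fiber of which lies in a single stratum. The space $\pp$ meets each fiber exactly once, at the minimum of a strictly convex function. So $\pp$ is a section, and it remains to push the zero section onto it.

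The ingredients are classical. If we write $z_j=\zeta_j^2$, as Hausmann and Knutson \cite{HK} do for polygons, our transformations become the real linear maps $\zeta\mapsto\zeta+b\bar\zeta$. The condition defining $\pp$ then becomes John's condition \cite{Jo} for the ellipse of least area containing the points $\pm\zeta_j$ to be a circle, and our convexity argument amounts to the uniqueness of that ellipse. M\"obius transformations were used to center measures, polygons and point configurations in \cite{DE,KM,Sp}, and a minimax version appears in \cite{BE}. What we add is the observation that $P$ and $\pp$ are two normal forms for the same transformations.

The proof of Theorem \ref{thm:main} is self-contained and gives a semialgebraic isotopy. In \cite{Zh} the theorem is understood in the PL category, which for the curved space $P$ presupposes a triangulation. We deduce this form in Section \ref{sec:PL} from the general comparison between subanalytic and PL maps.

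\section{Geometry of the complex and phase tropical pair of pants}

\subsection{Notations}
Let $n\ge1$ and $\hat n:=\{0,\dots,n\}$. We write $S^1$ and $D$ for the unit circle and the open unit disc in $\C$, and $\langle v,w\rangle:=\operatorname{Re}(v\bar w)$ for the Euclidean inner product. Put
$$\Delta:=\Big\{x\in\R^{n+1}\suchthat x_j\ge0,\ \sum x_j=1\Big\},\qquad \wt X:=\Delta\times(S^1)^{n+1}.$$
A {\bf rotation} $\lambda\in S^1$ acts on $\wt X$ by $\lambda(x,u)=(x,\lambda u)$, with quotient $X:=\Delta\times\T^n$. The preimage in $\wt X$ of a subset $Y\subset X$ is denoted by $\wt Y$. The formulas $x_j=|z_j|/\sum_k|z_k|$ and $u_j=e^{i\theta_j}=z_j/|z_j|$ identify $(\C^*)^{n+1}/\C^*$ with the dense open subset of $X$ where all $x_j>0$.

An {\bf isotopy} is always ambient: it is a continuous family of homeomorphisms $h_t$, $t\in[0,1]$, of the whole space with $h_0=\id$.

\subsection{The stratification of $\Delta\times\T^n$ and its symmetries}
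To a point $(x,u)$ we attach the set $J=\{j\suchthat x_j>0\}$ and the cyclically ordered partition $\sigma$ of $\hat n$ which records which of the $u_j$ coincide and in what counterclockwise order the distinct ones follow each other. The points with given $J$ and $\sigma$ form the {\bf stratum} $\Delta_J\times\T^n_\sigma$. We stratify $\wt X$ by the preimages of these strata. A homeomorphism {\bf respects the stratification} if it maps every stratum, and hence its closure, onto itself.

For $b\in D$ define $g_b\colon\wt X\to\wt X$, $(x,u)\mapsto(x',u')$, by
\begin{equation}\label{eq:g}
u'_j=\frac{u_j+b}{1+\bar bu_j},\qquad x'_j=\frac{x_j|u_j+b|^2}{N},\qquad N=\sum_k x_k|u_k+b|^2>0.
\end{equation}
The point $g_b(y)$ depends continuously on $(b,y)$. Also $g_0=\id$, and $g_{\lambda b}(\lambda y)=\lambda g_b(y)$ for every rotation $\lambda$. We will need two auxiliary maps,
$$\kappa(b):=\frac{2b}{1+|b|^2}\qquad\text{and}\qquad L_b(v):=v+b^2\bar v.$$
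The first is a homeomorphism of $D$. The second is an $\R$-linear map of $\C$, invertible because $|b|<1$.

\begin{lemma}\label{lemma:g}
The map $g_b$ is a homeomorphism with inverse $g_{-b}$, and it respects the stratification. Moreover,
\begin{equation}\label{eq:key}
Nx'_ju'_j=L_b\big(x_j(u_j+\kappa(b))\big)\quad\text{for all } j\in\hat n.
\end{equation}
\end{lemma}

\begin{proof}
The M\"obius transformation $u_j\mapsto u'_j$ is an orientation preserving homeomorphism of $S^1$, the same for all $j$, and replacing $b$ by $-b$ gives its inverse. Thus $g_b$ does not change $\sigma$, and clearly it does not change $J$. From $1+\bar bu_j=u_j\,\overline{(u_j+b)}$ we get
$$|u'_j-b|\,|u_j+b|=1-|b|^2,\qquad |u_j+b|^2u'_j=u_j+2b+b^2\bar u_j.$$
By the first identity $g_{-b}\circ g_b$ multiplies all $x_j$ by a common factor, which must be 1. The second identity gives \eqref{eq:key}, since $L_b(\kappa(b))=2b$.
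\end{proof}

\subsection{A disc bundle over the complex pair of pants}
The {\bf complex pair-of-pants} $P$ is the closure of $P^\circ$ in $X$. Consider the center of mass
$$Z\colon\wt X\to\C,\qquad Z(x,u):=\sum x_ju_j,$$
so that $\wt P^\circ$ is the part of $Z^{-1}(0)$ where all $x_j>0$. Let $U\subset X$ be the open set $\{|Z|<1\}$. A point lies in $U$ as soon as two distinct $u_j$ have positive weights $x_j$.

From now on $b\in D$ and $w\in\C$ are always related by the homeomorphism
\begin{equation}\label{eq:w}
w=\frac{2b}{1-|b|^2},\qquad\text{so that}\qquad\sqrt{1+|w|^2}=\frac{1+|b|^2}{1-|b|^2}.
\end{equation}

\begin{proposition}\label{prop:bundle}
We have $\wt P=Z^{-1}(0)$, and the map
$$\Phi\colon\wt P\times\C\to\wt U,\qquad\Phi(p,w):=g_b(p),$$
is a homeomorphism. It satisfies $\Phi(p,0)=p$ and $\Phi(\lambda p,\lambda w)=\lambda\Phi(p,w)$ for $\lambda\in S^1$, and each fiber $\Phi(\{p\}\times\C)$ lies in a single stratum.
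\end{proposition}

\begin{proof}
Summing \eqref{eq:key} over $j$ gives $N\cdot Z(g_b(y))=L_b(Z(y)+\kappa(b))$. With $-b$ in place of $b$ this shows that
$$Z(g_{-b}(y))=0\iff Z(y)=\kappa(b).$$
Hence $(p,b)\mapsto g_b(p)$ maps $Z^{-1}(0)\times D$ to $\wt U$ and has the continuous inverse $y\mapsto(g_{-b}(y),b)$, where $b=\kappa^{-1}(Z(y))$.

The first component of this inverse maps $\wt U$ onto $Z^{-1}(0)$, and it maps the dense subset where all $x_j>0$ into $\wt P^\circ$. So $\wt P^\circ$ is dense in the closed set $Z^{-1}(0)$, which is therefore $\wt P$. The remaining claims are the properties of $g_b$ noted above.
\end{proof}

\subsection{Phase tropical pair-of-pants via convex hulls}
For $I\subseteq\hat n$ with $|I|\ge2$, let $H_I\subset\Delta$ be the face of the tropical hyperplane on which $x_i=\max_kx_k$ for all $i\in I$. Let the {\bf partial coamoeba} $\cc^I\subset\T^n$ be the closure of the set of arguments of the hypersurface $\sum_{i\in I}z_i=0$ in $(\C^*)^{n+1}/\C^*$. The {\bf phase tropical pair-of-pants} is the closed set
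$$\pp:=\bigcup_I H_I\times\cc^I\subset X.$$
(In \cite{Zh} the union also runs over the boundary faces of the $H_I$, which gives the same set.)

Let us recall the usual description of $\cc^I$, cf.\ \cite{KZ}. It imposes no condition on the $u_j$ with $j\notin I$. In the other variables it is, by compactness, the projection of the closed complex pair-of-pants with index set $I$. So by Proposition \ref{prop:bundle} it is given by $0\in\Conv\{u_i\suchthat i\in I\}$. This condition persists when $I$ grows and fails when $|I|=1$. Therefore
\begin{equation}\label{eq:pt}
(x,u)\in\wt\pp\iff0\in\Conv\{u_j\suchthat x_j=\max\nolimits_kx_k\}.
\end{equation}
In particular $\pp\subset U$.

\section{An explicit isotopy}
We can now prove the result of \cite{Zh}.

\begin{theorem}\label{thm:main}
There is a semialgebraic isotopy $h_t$ of $\Delta\times\T^n$ such that $h_1(P)=\pp$ and every $h_t$ respects the stratification $\{\Delta_J\times\T^n_\sigma\}$.
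\end{theorem}

Here ``semialgebraic'' refers to the coordinates $x_j$ and $u_j/u_0$ on $X$. Restricting to the strata with $J=\hat n$ we get an isotopy of $(\C^*)^n$ taking $P^\circ$ to $\pp^\circ$. The main step is to show that $\pp$ is a graph in the coordinates $\Phi$.

\subsection{Minima of convex functions}
We use the following standard criterion.

\begin{lemma}\label{lemma:min}
Let $f_0,\dots,f_n\colon\C\to\R$ be smooth convex functions and let $F=\max_jf_j$. A point $w$ minimizes $F$ if and only if
$$0\in\Conv\{\nabla f_j(w)\suchthat f_j(w)=F(w)\}.$$
\end{lemma}

\begin{proof}
Suppose a convex combination $\sum a_j\nabla f_j(w)$ of these gradients vanishes. Then the convex function $\sum a_jf_j$ has its minimum at $w$, so $F\ge\sum a_jf_j\ge F(w)$ everywhere. If there is no such combination, some vector has negative inner product with all these gradients, and a small step from $w$ in its direction decreases $F$.
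\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:graph}
There is a continuous map $m\colon\wt P\to\C$ such that
$$\wt\pp=\{\Phi(p,m(p))\suchthat p\in\wt P\}.$$
It satisfies $|m(p)|<n+1$ and $m(\lambda p)=\lambda m(p)$ for $\lambda\in S^1$.
\end{proposition}

\begin{proof}
Fix $p=(x,u)\in\wt P$ and set
$$f_j(w):=x_j\Big(\sqrt{1+|w|^2}+\langle w,u_j\rangle\Big),\qquad F:=\max_jf_j.$$
The $f_j$ with $x_j>0$ are positive and strictly convex, and the others vanish. So $F$ is strictly convex. Since $Z(p)=0$ we have $\sum f_j(w)=\sqrt{1+|w|^2}$, hence $F(w)>1\ge F(0)$ whenever $|w|\ge n+1$. Thus $F$ has a unique minimum point $m(p)$, and $|m(p)|<n+1$.

Now take any $w$ and let $(x',u')=\Phi(p,w)$. By \eqref{eq:w},
$$f_j(w)=\frac{x_j|u_j+b|^2}{1-|b|^2},\qquad\nabla f_j(w)=x_j(u_j+\kappa(b)).$$
Comparing with \eqref{eq:g} and \eqref{eq:key} we find
$$Nx'_j=(1-|b|^2)f_j(w),\qquad Nx'_ju'_j=L_b(\nabla f_j(w)).$$
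By the first equation, $x'_j$ is maximal exactly when $f_j(w)=F(w)$. For these $j$ the factor $Nx'_j$ is one and the same positive number, so by the second equation a single invertible linear map takes the gradients $\nabla f_j(w)$ to the $u'_j$. Now \eqref{eq:pt} and Lemma~\ref{lemma:min} show that $\Phi(p,w)\in\wt\pp$ if and only if $w=m(p)$.

So the graph of $m$ is $\Phi^{-1}(\wt\pp)$, and $\Phi$ maps it onto $\wt\pp$ because $\pp\subset U$. The graph is closed and $m$ is bounded, so $m$ is continuous. The graph is invariant under rotations, so $m(\lambda p)=\lambda m(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\chi(w):=\max\{0,\,1-|w|/(n+1)\}$. Define $h_t$ on $\wt U$ by
\begin{equation}\label{eq:h}
h_t(\Phi(p,w)):=\Phi\big(p,\ w+t\chi(w)m(p)\big),
\end{equation}
and let $h_t$ be the identity on $\wt X\setminus\wt U$. Only points of the compact subset $\Phi(\wt P\times\{|w|\le n+1\})$ of the open set $\wt U$ can move, so $h_t(y)$ is continuous in $(t,y)$.

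The map $w\mapsto t\chi(w)m(p)$ has Lipschitz constant at most $|m(p)|/(n+1)<1$. By the contraction principle, $w\mapsto w+t\chi(w)m(p)$ is a bijection of $\C$. Thus $h_t$ maps each fiber bijectively onto itself. It is therefore a homeomorphism of the compact space $\wt X$, and it respects the stratification because each fiber lies in one stratum. It commutes with rotations, so it descends to $X$. Clearly $h_0=\id$, and $h_1(p)=\Phi(p,m(p))$ for $p\in\wt P$, so $h_1(P)=\pp$.

Finally, $\Phi$, $\chi$ and $\wt\pp$ are semialgebraic. Hence so are the graph $\Phi^{-1}(\wt\pp)$ of $m$ and the isotopy \eqref{eq:h}.
\end{proof}

\begin{remark}
The isotopy commutes with complex conjugation and with permutations of the coordinates, as every step of the construction does. The homeomorphism $h_1^{-1}\colon\pp^\circ\to P^\circ$ is the bundle projection, and it has the closed form
$$z_j\mapsto z_j-2b|z_j|+b^2\bar z_j,\qquad b=\frac{Z}{1+\sqrt{1-|Z|^2}},\qquad Z=\frac{\sum z_k}{\sum|z_k|}.$$
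\end{remark}

\subsection{The PL category}\label{sec:PL}
In the coordinates $(x,\theta)$ the space $\pp$ and the closed strata are polyhedra, but in general $P$ is not. To speak of a PL isotopy one must either triangulate $X$ so that $P$ becomes a subcomplex, or replace $P$ by a polyhedral copy. We treat both readings at once. We work with subanalytic maps, a class which contains both the semialgebraic maps above and the maps which are PL in $(x,\theta)$.

The following general facts hold in any o-minimal structure. They are \cite[p.~186]{Sh1} and \cite[Theorem 1.1 and Supplement, p.~227]{Sh1}, in the form recalled in \cite[Section 2]{Sh2}. The subanalytic Hauptvermutung goes back to \cite{SY}.

\begin{proposition}[Shiota]\label{prop:shiota}
\leavevmode
\begin{enumerate}
\item Let $K$ be a finite simplicial complex and let $Y_1,\dots,Y_k\subset|K|$ be compact subanalytic sets. Some subanalytic isotopy of $|K|$ preserves every simplex and takes all the $Y_i$ to subpolyhedra.
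\item A subanalytic homeomorphism $(A;A_1,\dots,A_k)\to(B;B_1,\dots,B_k)$ of compact polyhedra with compact subpolyhedra is isotopic, through homeomorphisms of these families, to a PL homeomorphism.
\end{enumerate}
\end{proposition}

Call a triangulation of $X$ {\bf admissible} if it is a subanalytic homeomorphism $|K|\to X$ for which $\pp$ and the closed strata are subcomplexes. Given one, a {\bf polyhedral copy} of $P$ is a subpolyhedron $P'$ obtained from $P$ by a subanalytic isotopy which respects the stratification. By part (1), polyhedral copies exist for every admissible triangulation, in particular for those which are linear in $(x,\theta)$. Also by part (1), there are admissible triangulations in which $P$ is a subcomplex, and for these one may take $P'=P$.

\begin{proposition}\label{prop:PL}
For every admissible triangulation, every polyhedral copy $P'$ of $P$ is taken to $\pp$ by a PL isotopy of $X$ which respects the stratification.
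\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, an isotopy respecting the stratification joins the identity to a subanalytic homeomorphism $f$ with $f(P')=\pp$. Apply Proposition \ref{prop:shiota}(2) to $f$, with the closed strata and $P'$, respectively $\pp$, as the subpolyhedra. This prolongs the isotopy, still respecting the stratification, so that its end $f$ is PL and takes $P'$ to $\pp$. It remains to join the identity to $f$ by a PL isotopy, which we do by the Alexander trick.

Pass to the universal cover $\Delta\times\R^n$ of $X$. The hyperplanes $\theta_i-\theta_j\in2\pi\Z$ cut $\R^n$ into simplices. So the components of the preimages of the strata are the open cells of a complex whose closed cells are products of two simplices, and the deck group permutes these cells freely. Each closed cell is a PL ball in the lifted triangulation, by Proposition \ref{prop:shiota}(2). Lifting our isotopy, starting from the identity, gives a lift $\hat f$ of $f$ which commutes with the deck group and maps every cell onto itself.

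We build a cell preserving PL isotopy from the identity to $\hat f$ by induction on skeleta. Suppose it is given on the boundary of a cell $C$. Together with the identity on $C\times\{0\}$ and $\hat f$ on $C\times\{1\}$, it defines a level preserving PL homeomorphism of $\partial(C\times[0,1])$. Identify $C$ with a simplex by a PL map and extend conically from $(c,\frac12)$, where $c$ is an interior point. The extension is again a level preserving PL homeomorphism. We do this for one cell in each orbit of the deck group and translate to the others. The resulting isotopy descends to $X$ and respects the stratification.
\end{proof}

\begin{thebibliography}{Sh2}

\bibitem[BE]{BE} M. Bern and D. Eppstein, \emph{Optimal M\"obius transformations for information visualization and meshing}, Algorithms and Data Structures (WADS 2001), Lecture Notes in Comput. Sci. 2125, Springer, 2001, 14--25.

\bibitem[Ca]{Ca} R. Caputo, \emph{The isotopy problem for the phase tropical line}, arXiv:1705.05664.

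\bibitem[DE]{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem[HK]{HK} J.-C. Hausmann and A. Knutson, \emph{Polygon spaces and Grassmannians}, Enseign. Math. (2) 43 (1997), 173--198.

\bibitem[Jo]{Jo} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, 1948, 187--204.

\bibitem[KM]{KM} M. Kapovich and J. Millson, \emph{On the moduli space of polygons in the Euclidean plane}, J. Differential Geom. 42 (1995).

\bibitem[KZ]{KZ} G. Kerr and I. Zharkov, \emph{Phase tropical hypersurfaces}, Geom. Topol. 22 (2018), 3287--3320.

\bibitem[KN]{KN} Y. R. Kim and M. Nisse, \emph{Geometry and a natural symplectic structure of phase tropical hypersurfaces}, arXiv:1609.02181.

\bibitem[RZ]{RZ} H. Ruddat and I. Zharkov, \emph{Tailoring a pair of pants}, arXiv:2001.08267.

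\bibitem[Sh1]{Sh1} M. Shiota, \emph{O-minimal Hauptvermutung for polyhedra I}, Invent. Math. 196 (2014), 163--232.

\bibitem[Sh2]{Sh2} M. Shiota, \emph{O-minimal Hauptvermutung for polyhedra II}, arXiv:1310.5489.

\bibitem[SY]{SY} M. Shiota and M. Yokoi, \emph{Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.

\bibitem[Sp]{Sp} B. Springborn, \emph{A unique representation of polyhedral types. Centering via M\"obius transformations}, Math. Z. 249 (2005), 513--517.

\bibitem[Zh]{Zh} I. Zharkov, \emph{Tailoring a pair of pants: the phase tropical version}, arXiv:2005.07492.

\end{thebibliography}

\end{document}
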